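\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\Pfree}{\mathbin{\widehat *}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cL}{\mathscr L}
\newcommand*{\bq}{\mathbf q}
\newcommand*{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\begin{document}
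\title{Holomorphically compactly generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E10, 32A38, 46J05, 46H30, 58B34}

\begin{abstract}
We prove that a commutative Fr\'echet-Arens-Michael algebra is a Stein algebra if and only if its space of continuous submultiplicative seminorms is locally compact. This identifies the category of all Stein spaces, possibly nonreduced and infinite-dimensional, with the dual of the commutative part of a category of \emph{holomorphically compactly generated} (HCG) algebras. It removes the restriction on the embedding dimension from Pirkovskii's theorem on holomorphically finitely generated (HFG) algebras. We also prove a noncommutative embedding theorem: an algebra is nuclear and HCG exactly when its tensor product with the analytic Leavitt algebra is HFG. Finally, we show that the quantum ball algebra is HFG for every value of the deformation parameter, which answers a question of Pirkovskii.
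\end{abstract}

\maketitle

\section{Introduction}

A duality between spaces and commutative algebras suggests a noncommutative geometry once the algebras are singled out by conditions that make sense without commutativity. In complex analysis, the duality is due to O.~Forster \cite{For}: the functor $X\mapsto\cO(X)$ from Stein spaces to Fr\'echet algebras is fully faithful. The algebras in its essential image are called \emph{Stein algebras}. Conditions of the desired kind were found by A.~Yu.~Pirkovskii for a part of this image. His \emph{holomorphically finitely generated} (HFG) algebras are the quotients of J.~L.~Taylor's algebras $\cF_n$ of free entire functions.

\begin{theorem}[Pirkovskii {\cite[Theorems 3.22, 3.23]{Pir}}]
\label{thm:Pir}
The commutative HFG algebras are precisely the algebras $\cO(X)$, where $X$ is a Stein space of finite embedding dimension.
\end{theorem}

This leaves out all infinite-dimensional Stein spaces, and even some curves. Our main goal is to characterize arbitrary Stein algebras. Given a Fr\'echet-Arens-Michael algebra $A$, let $\Sigma(A)$ be the set of continuous submultiplicative seminorms $p$ on $A$ with $p(1)\le1$. We call $A$ \emph{holomorphically compactly generated} (HCG) if there is a compact set $K\subset A$ such that every element of $A$ is a free entire function of the elements of $K$. Let $\cL$ be the Arens-Michael envelope of the Leavitt algebra of type $(1,2)$.

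\begin{theorem}
\label{thm:main}
For a commutative Fr\'echet-Arens-Michael algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is a Stein algebra;
\item $\Sigma(A)$ is locally compact in the topology of pointwise convergence;
\item $A$ is an HCG algebra;
\item $A\Ptens\cL$ is an HFG algebra.
\end{enumerate}
\end{theorem}

The search for intrinsic descriptions of algebras of holomorphic functions goes back at least to a question of Kakutani on Riemann surfaces; see B.~Kramm \cite{Kramm}. Characterizations within the class of uniform Fr\'echet algebras, which necessarily concern reduced spaces, are collected in \cite{Gold}. R.~Vargas Le-Bert \cite{Vargas} treats manifolds by means of derivations, and uses the lattice of seminorms to propose a noncommutative notion of a scheme. O.~Yu.~Aristov obtained Hopf and $C^\infty$ versions of Theorem~\ref{thm:Pir} \cite{Ar1,Ar2}. O.~Benoist \cite{Ben} removed a dimension hypothesis on the side of morphisms, by proving that every homomorphism between Stein algebras is continuous. Theorem~\ref{thm:main} concerns the objects. Its condition (ii) involves no generators, no holomorphic functions, and no assumption of semisimplicity or nuclearity.

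Section~\ref{sect:HCG} contains our basic tool, a criterion for holomorphic generation in terms of $\Sigma(A)$. It says in particular that $a_1,\dots,a_n$ holomorphically generate $A$ if and only if $p\mapsto\max_i p(a_i)$ is a proper function on $\Sigma(A)$. The equivalence of (i)--(iii) is proved in Section~\ref{sect:Stein}. The passage from compactness to finite dimension made there is in the spirit of A.~Douady's finiteness arguments for Banach analytic spaces \cite{Douady}.

In Section~\ref{sect:stab} we show that the HCG property survives free products, smash products and Ore extensions. We then prove, with no commutativity assumption, that $A\Ptens\cL$ is HFG if and only if $A$ is nuclear and HCG. This is a stable noncommutative form of the Remmert-Bishop-Narasimhan embedding theorem.

Section~\ref{sect:examples} treats two families of examples. Taylor's free polydisk algebra, which is not HFG, turns out to be HCG. On the other hand, all unimodular quantizations of bounded complete Reinhardt domains are HFG. This settles the question on the quantum ball raised in \cite[Section~9]{Pir_Poinc}.

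\section{Preliminaries and notation}
\label{sect:prelim}

Algebras are complex and unital, the zero algebra is allowed, and homomorphisms preserve identities. An \emph{Arens-Michael algebra} is a complete Hausdorff topological algebra whose topology is given by submultiplicative seminorms. Throughout, $A$ denotes a metrizable one, that is, a Fr\'echet-Arens-Michael algebra. For $p\in\Sigma(A)$, the associated Banach algebra is denoted by $A_p$. Given $B\subset A$ and $R>0$, we write
\[
p(B)=\sup_{b\in B}p(b),\qquad \Sigma(B,R)=\{p\in\Sigma(A):p(B)\le R\},
\]
with $p(\varnothing)=0$. The set of products of $d$ elements of $B$ is denoted by $B^d$. We write $M(A)$ for the space of continuous characters. Each $x\in M(A)$ gives a seminorm $|x|\in\Sigma(A)$.

The next two lemmas belong to the theory of the joint spectral radius (cf.\ \cite{RS,ST}).

\begin{lemma}
\label{lemma:renorm}
Let $p$ be a continuous submultiplicative seminorm on $A$, and let $S\subset A$ be a multiplicative submonoid with $p(S)\le M$. Then there is $p'\in\Sigma(S,1)$ such that $p\le Mp'$ and $p'\le Mp$.
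\end{lemma}
\begin{proof}
The seminorm $\nu(a)=\sup_{s\in S}p(sa)$ satisfies $p\le\nu\le Mp$ and $\nu(1)\le M$. Put $p'(a)=\sup\{\nu(ab):\nu(b)\le1\}$.
\end{proof}

\begin{lemma}
\label{lemma:jsr}
Let $T$ be a compact subset of a commutative Banach algebra. If every element of $T$ has spectral radius less than $1$, then $T$ generates a bounded monoid.
\end{lemma}
\begin{proof}
For $a\in T$, choose $m_a$ with $\|a^{m_a}\|<1$, and a neighborhood $V_a$ of $a$ such that all products of $m_a$ elements of $V_a$ have norm at most $1$. Finitely many $V_a$ cover $T$. Any product of elements of $T$ can be regrouped into products of this kind and a bounded number of further factors.
\end{proof}

By Lemma~\ref{lemma:renorm} with $S=\{1\}$, the set $\Sigma(A)$ defines the topology of $A$. It is closed under finite maxima. We consider two topologies on it: the \emph{Gelfand topology} of pointwise convergence, and the \emph{compact-open topology} of uniform convergence on compact subsets of $A$. By the theorems of Banach-Steinhaus, Tychonoff and Ascoli, a subset of $\Sigma(A)$ is relatively compact in either topology if and only if it is equicontinuous. This in turn means that its supremum belongs to $\Sigma(A)$.

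Given a set $I$, let $F(I)$ be the free algebra on generators $\zeta_i$ ($i\in I$). For $R>0$ and $f=\sum_\alpha c_\alpha\zeta_\alpha$, where $\alpha$ runs over the words in $I$, let
\[
\|f\|_R=\sum_\alpha|c_\alpha|R^{|\alpha|}.
\]
We denote by $\cF_R(I)$ the completion of $F(I)$ in this norm, and by $\cF(I)$ its completion with respect to all these norms. Thus $\cF(\{1,\dots,n\})$ is Taylor's algebra $\cF_n$ \cite{Taylor}. The Arens-Michael tensor algebra $\widehat T(E)$ of a Banach space $E$ \cite{Cuntz} consists of the series $\sum_d u_d$, $u_d\in E^{\widehat\otimes d}$, with $\sum_d\|u_d\|R^d<\infty$ for all $R$. We have $\cF(I)=\widehat T(\ell^1(I))$. Every bounded set $B\subset A$ determines a continuous homomorphism
\[
\gamma_B\colon\cF(B)\to A,\qquad \zeta_b\mapsto b,
\]
and we write $f(B)$ for $\gamma_B(f)$.

Complex spaces are Hausdorff and second countable, but need not be reduced or finite-dimensional. The open polydisk of radius $r$ in $\CC^n$ is denoted by $\DD^n_r$. Besides the basic theory \cite{GR}, we use the following facts on a Stein space $X$.
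\begin{itemize}
\item[(S1)] For each Stein space $Y$, holomorphic maps $Y\to X$ correspond bijectively to continuous homomorphisms $\cO(X)\to\cO(Y)$. The evaluation map $X\to M(\cO(X))$ is a homeomorphism \cite{For}.
\item[(S2)] Closed ideals $J\subset\cO(X)$ correspond bijectively to closed complex subspaces $Y\subset X$. Here $J$ generates the ideal sheaf of $Y$, and restriction induces a topological isomorphism $\cO(X)/J\cong\cO(Y)$ \cite{For_prim,GR}.
\item[(S3)] If $X$ is reduced and finite-dimensional, then it admits a proper holomorphic map to some $\CC^N$ \cite{Bishop,Nar}.
\end{itemize}

\section{HCG algebras and the space of seminorms}
\label{sect:HCG}

\begin{definition}
A bounded set $B\subset A$ is a \emph{coordinate set} if $\gamma_B$ is onto. We say that $A$ is \emph{holomorphically compactly generated} (HCG) if it has a compact coordinate set.
\end{definition}

By \cite[Proposition 3.14]{Pir}, finite coordinate sets are the same as finite holomorphically generating sets. Thus $A$ is HFG exactly when it has a finite coordinate set, and all HFG algebras are HCG.

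A linear map of Banach spaces is a \emph{metric surjection} if it takes the open unit ball onto the open unit ball. Observe that the next lemma makes no density assumption on $B$.

\begin{lemma}
\label{lemma:local}
Let $B\subset A$ be bounded. Suppose that $\Sigma(B,1)$ is equicontinuous, and let $q$ be its supremum. Let $B_0\subset B$ satisfy $q(B\setminus B_0)<1$. Then $f\mapsto f(B_0)$ extends to a metric surjection $\cF_1(B_0)\to A_q$.
\end{lemma}
\begin{proof}
Define a seminorm on $A$ by
\[
r(a)=\inf\{\|f\|_1+2q(a-f(B)):f\in F(B)\}.
\]
We have $r\le2q$, $r(1)\le1$ and $r(B)\le1$. Suppose that $a=f(B)+u$ and $a'=f'(B)+u'$. Since $q(f(B))\le\|f\|_1$, we obtain
\begin{align*}
r(aa')&\le\|f\|_1\|f'\|_1+2\bigl(\|f\|_1q(u')+q(u)\|f'\|_1+q(u)q(u')\bigr)\\
&\le\bigl(\|f\|_1+2q(u)\bigr)\bigl(\|f'\|_1+2q(u')\bigr).
\end{align*}
Hence $r\in\Sigma(B,1)$, and so $r\le q$.

Given $a\in A$ and $\delta>0$, we may therefore write $a=f(B)+u$ with $\|f\|_1+2q(u)<q(a)+\delta$. Split $f=f_0+f_1$, where $f_0$ collects the words in $B_0$, and let $\theta=q(B\setminus B_0)$. Then
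\[
q(a)\le\|f_0\|_1+\theta\|f_1\|_1+q(u).
\]
Comparing the two inequalities gives $(1-\theta)\|f_1\|_1+q(u)<\delta$. Consequently,
\[
\|f_0\|_1<q(a)+\delta,\qquad q(a-f_0(B_0))\le\delta/(1-\theta).
\]
Thus the contraction $\cF_1(B_0)\to A_q$ takes the open unit ball to a dense subset of the open unit ball. Successive approximation shows that it is a metric surjection.
\end{proof}

\begin{theorem}
\label{thm:crit}
A bounded set $B\subset A$ is a coordinate set if and only if $\Sigma(B,R)$ is equicontinuous for every $R>0$.
\end{theorem}
\begin{proof}
If $\gamma_B$ is onto, then it is open. The quotient of $\|\cdot\|_R$ is then a continuous seminorm on $A$ which dominates $\Sigma(B,R)$.

Conversely, let $q_R=\sup\Sigma(B,R)$. These seminorms increase with $R$ and define the topology of $A$. Lemma~\ref{lemma:local}, applied to $R^{-1}B$, gives metric surjections $\gamma_R\colon\cF_R(B)\to A_{q_R}$. For $R<R'$, put
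\[
r(a)=\inf\{\|f\|_R:f\in\cF_{R'}(B),\ \gamma_{R'}(f)=a\text{ in }A_{q_{R'}}\}.
\]
This is a submultiplicative seminorm with $r\le q_{R'}$, $r(1)\le1$ and $r(B)\le R$. Hence $r\le q_R$. Since $F(B)$ is dense in $\cF_{R'}(B)$, for all $a\in A$ and $\delta>0$ there is $f\in F(B)$ such that
\[
\|f\|_R<q_R(a)+\delta,\qquad q_{R'}(a-f(B))<\delta.
\]
Given $a$, we can thus choose successively $f_0,f_1,\ldots\in F(B)$ with
\[
q_{k+1}\bigl(a-(f_0+\dots+f_k)(B)\bigr)<2^{-k-1}\quad(k\ge0),\qquad \|f_k\|_k<2^{-k}\quad(k\ge1).
\]
The series $\sum_kf_k$ converges in $\cF(B)$ to a preimage of $a$.
\end{proof}

\begin{corollary}
Elements $a_1,\dots,a_n$ holomorphically generate $A$ if and only if the function $p\mapsto\max_ip(a_i)$ is proper for the Gelfand topology on $\Sigma(A)$.
\end{corollary}

\begin{prop}
\label{prop:HCG}
The following conditions are equivalent:
\begin{enumerate}
\item $A$ is an HCG algebra;
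\item for each $p\in\Sigma(A)$ there is a compact set $K\subset A$ such that $p(K)<1$ and $\Sigma(K,1)$ is equicontinuous;
\item $\Sigma(A)$ is locally compact in the compact-open topology;
\item $A$ is a Montel space and a quotient algebra of $\widehat T(E)$ for some Banach space $E$.
\end{enumerate}
Moreover, $\Sigma(A)$ is locally compact in the Gelfand topology if and only if {\upshape(ii)} holds with finite sets $K$.
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). Rescale a compact coordinate set and apply Theorem~\ref{thm:crit}.

(ii)$\Rightarrow$(i). We first show that $p(K)$ can be made arbitrarily small. Given $K$ as in (ii) and $0<\eps<1$, choose $m$ with $p(K)^m\le\eps$, and let $K'=K^m\cup\eps K$. Then $p(K')\le\eps$. Each $q\in\Sigma(K',1)$ is bounded by $\eps^{-m}$ on the monoid generated by $K$. Lemma~\ref{lemma:renorm} gives $q\le\eps^{-m}\sup\Sigma(K,1)$, so $\Sigma(K',1)$ is equicontinuous.

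Now let $p_1\le p_2\le\cdots$ in $\Sigma(A)$ define the topology. Choose compact sets $K_k$ such that $p_k(K_k)\le k^{-2}$ and $\Sigma(K_k,1)$ is equicontinuous. The set $K=\{0\}\cup\bigcup_k kK_k$ is compact, and $\Sigma(K,k)\subset\Sigma(K_k,1)$. By Theorem~\ref{thm:crit}, $K$ is a coordinate set.

(ii)$\Leftrightarrow$(iii). If $p(K)<1$, then $\Sigma(K,1)$ is a neighborhood of $p$. Conversely, let $U=\{q:\sup_{K_0}|q-p|\le\eps\}$ be equicontinuous, where $K_0$ is compact and $\eps>0$. The set $K=\{a/(p(a)+\eps):a\in K_0\}$ is compact, and $p(K)<1$. For $q\in\Sigma(K,1)$ we have $\max(p,q)\in U$, so $\Sigma(K,1)$ is equicontinuous. The same argument with finite sets proves the last assertion.

(i)$\Rightarrow$(iv). Let $K$ be a compact coordinate set. Then $A$ is a quotient of $\widehat T(\ell^1(K))$. Put $q_R=\sup\Sigma(K,R)$. By Lemma~\ref{lemma:local}, the image of $\{q_{2R}<1\}$ in $A_{q_R}$ lies in the closed absolutely convex hull of $\bigcup_{d\ge0}(2R)^{-d}K^d$. This union is precompact in $A_{q_R}$. Hence bounded subsets of $A$ are precompact.

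(iv)$\Rightarrow$(i). Let $K$ be the closure of the image of the unit ball of $E$. It is bounded, hence compact. The quotient of the seminorm $\sum_d\|u_d\|R^d$ dominates $\Sigma(K,R)$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\section{A characterization of Stein algebras}
\label{sect:Stein}

We first construct the pieces of the complex space attached to a commutative HCG algebra.

\begin{lemma}
\label{lemma:pieces}
Let $A$ be commutative, with a nonempty compact coordinate set $K$. For each $k\in\N$ there exist $a_1,\dots,a_n\in K$, a closed complex subspace $Y_k\subset\DD_1^n$, a continuous homomorphism $j_k\colon A\to\cO(Y_k)$, and a set $\Omega_k\subset M(A)$ with the following properties:
\begin{enumerate}
\item $j_k(a_i)=kz_i$ for all $i$, so that $j_k$ has dense range;
\item $\{x:|x|(K)<k\}\subset\Omega_k\subset\{x:|x|(K)<k+1\}$;
\item a continuous homomorphism $\varphi$ from $A$ to a commutative Arens-Michael algebra $C$ factors continuously through $j_k$ if and only if $\chi\varphi\in\Omega_k$ for every continuous character $\chi$ of $C$.
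\end{enumerate}
\end{lemma}
\begin{proof}
Let $q'=\sup\Sigma(K,k+2)$. Choose $F=\{a_1,\dots,a_n\}\subset K$ such that every point of $K$ is within $q'$-distance $1$ of $F$. Then
\begin{equation}
\label{net}
p(K)\le p(F)+1\qquad(p\in\Sigma(K,k+2)).
\end{equation}
Put $\Omega_k=\{x\in M(A):|x|(F)<k,\ |x|(K)<k+2\}$. Property (ii) follows from \eqref{net}.

Let $B_0=k^{-1}F$ and $B=B_0\cup(k+2)^{-1}K$. The family $\Sigma(B,1)\subset\Sigma(K,k+2)$ is equicontinuous. Its supremum $q$ satisfies $q(K)\le k+1$ by \eqref{net}, so $q(B\setminus B_0)<1$. By Lemma~\ref{lemma:local} and the commutativity of $A$, the homomorphism
\[
\ell^1(\Z_+^n)\to A_q,\qquad z_i\mapsto a_i/k,
\]
is onto. Let $I$ be its kernel, and let $J$ be the closed ideal of $\cO(\DD_1^n)$ generated by $I$. By (S2), $\cO(\DD_1^n)/J=\cO(Y_k)$ for a closed subspace $Y_k$. We define $j_k$ as the composition
\[
A\to A_q\cong\ell^1(\Z_+^n)/I\to\cO(Y_k).
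\]
Clearly (i) holds.

A continuous character of $\cO(Y_k)$ is the evaluation at a point of $Y_k$. Its composition $x$ with $j_k$ satisfies $|x|(F)<k$ and $|x|\le q$, so $x\in\Omega_k$. This proves the necessity in (iii).

Factorizations are unique by (i), so it is enough to prove the sufficiency for a Banach algebra $C$. All elements of the compact set $\varphi(B)$ have spectral radius less than $1$. By Lemmas~\ref{lemma:jsr} and~\ref{lemma:renorm}, we may renorm $C$ so that $\|\varphi(\cdot)\|\in\Sigma(B,1)$. Then $\varphi$ factors through $A_q$. The resulting map $\ell^1(\Z_+^n)\to C$ kills $I$. It extends continuously to $\cO(\DD_1^n)$, because the elements $\varphi(a_i)/k$ have spectral radius less than $1$. The extension kills $J$ and gives the required factorization.
\end{proof}

The opposite direction rests on two lemmas about analytic polyhedra.

\begin{lemma}
\label{lemma:polyh}
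Let $X$ be a Stein space, $L\subset X$ a compact set, and $p\in\Sigma(\cO(X))$. There exists $F=(f_1,\dots,f_N)\in\cO(X)^N$ such that
\begin{enumerate}
\item $p(f_i)<1$, and $|f_i|<1$ on $L$, for all $i$;
\item $P=\{x\in X:\max_i|f_i(x)|<2\}$ is relatively compact, and $F\colon P\to\DD_2^N$ is a closed embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $p$ dominates the supremum seminorm over $L$. By (S1), the spectrum of $\cO(X)_p$ is a compact subset of $X$. Let $Y$ be the union of the finitely many irreducible components of $X$ which meet it, and let $Z$ be the union of the others. We give both the reduced structure.

No character of $\cO(X)_p$ kills the ideal of $Z$, so this ideal has dense image in $\cO(X)_p$. Hence there is $f_1\in\cO(X)$ with $p(f_1)<1$ and $f_1=3$ on $Z$. By (S3) and (S2), there are $f_2,\dots,f_m\in\cO(X)$ whose restrictions define a proper map on $Y$. We rescale them so that $p(f_i)<1$. The set $Q=\{\max_{i\le m}|f_i|\le2\}$ lies in $Y$ and is therefore compact.

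Add finitely many global functions which separate the points of $Q$ and give a local embedding of $X$ at each point of $Q$, and rescale them in the same way. Then $P\subset Q$, and $F\colon P\to\DD_2^N$ is a proper injective immersion, that is, a closed embedding.
\end{proof}

\begin{lemma}
\label{lemma:equi}
If $F$ satisfies {\upshape(ii)} of Lemma~{\upshape\ref{lemma:polyh}}, then $\Sigma(F,1)$ is equicontinuous.
\end{lemma}
\begin{proof}
For $f\in\cO(X)$, let $\nu(f)$ be the infimum of $\sum_k|c_k|$ over all $g=\sum_kc_kz^k\in\cO(\DD_2^N)$ such that $g\circ F=f$ in $\cO(P)$. By (S2), $\nu$ is a continuous seminorm. We show that it dominates each $q\in\Sigma(F,1)$.

There is a relatively compact open set $U\supset P$ such that $q$ is dominated by the pullback of a continuous seminorm on $\cO(U)$. Apply Lemma~\ref{lemma:polyh} to $q$ and $\overline U$. This gives an $N'$-tuple $F'$ and a polyhedron $P'\supset U$. Polynomials in $F'$ are dense in $\cO(P')$, so the canonical map $\varphi\colon\cO(X)\to\cO(X)_q$ factors through a continuous homomorphism $\varphi'$ on $\cO(P')$.

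The map $(F,F')$ identifies $P'$ with a closed subspace of $D'=\CC^N\times\DD_2^{N'}$. Its intersection with $D''=\DD_2^{N+N'}$ is $P$. Since $q(F)\le1$ and $q(F')\le1$, substituting $\varphi(F),\varphi(F')$ into power series defines a continuous homomorphism $\psi\colon\cO(D'')\to\cO(X)_q$. By continuity and density of polynomials,
\[
\psi(g'|_{D''})=\varphi'(g'|_{P'})\qquad(g'\in\cO(D')).
\]
Thus $\psi$ kills the closed ideal of $\cO(D'')$ generated by the ideal of $P'$. By (S2), this is the ideal of $P$.

Now let $f$ and $g$ be as in the definition of $\nu$, and extend $f|_{P'}$ to $g'\in\cO(D')$. On $D''$, the difference $g'-g$ lies in the ideal of $P$. Hence $\varphi(f)=\psi(g')=\psi(g)$, and $q(f)\le\sum_k|c_k|$.
\end{proof}

\begin{theorem}
\label{thm:Stein}
For a commutative Fr\'echet-Arens-Michael algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is topologically isomorphic to $\cO(X)$ for a Stein space $X$;
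\item $\Sigma(A)$ is locally compact in the Gelfand topology;
\item $A$ is an HCG algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from Lemmas~\ref{lemma:polyh}, \ref{lemma:equi} and Proposition~\ref{prop:HCG}. Assume (iii), and use the notation of Lemma~\ref{lemma:pieces}. Taking $C=\CC$ there, we identify the points of $Y_k$ with $\Omega_k$. Since $\Omega_k\subset\Omega_{k+1}$, the map $j_k$ factors through $j_{k+1}$. By (S1), this gives an injective holomorphic map $\iota_k\colon Y_k\to Y_{k+1}$.

We claim that $\iota_k$ is an open embedding. Let $y\in Y_k$, and let $C$ be a finite-dimensional commutative local algebra. Apply (S1) to the one-point space with algebra $C$, and then Lemma~\ref{lemma:pieces}(iii). We see that local homomorphisms $\cO_{Y_k,y}\to C$ correspond bijectively to continuous homomorphisms $A\to C$ with residue character $y$. The same is true for $Y_{k+1}$, compatibly with $\iota_k$. By Yoneda's lemma, $\cO_{Y_{k+1},y}\to\cO_{Y_k,y}$ is an isomorphism modulo every power of the maximal ideals. It is therefore injective by Krull's intersection theorem. It is surjective because a homomorphism of analytic local algebras is onto whenever it is onto on cotangent spaces. This proves the claim.

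The increasing union $X=\bigcup_kY_k$ is thus a complex space with underlying set $M(A)$. The maps $j_k$ combine to a continuous homomorphism
\[
j\colon A\to\varprojlim\cO(Y_k)=\cO(X)
\]
with dense range, and the value of $j(a)$ at $x$ is $x(a)$. If $p\in\Sigma(A)$ and $k>p(K)$, then $A\to A_p$ factors through $j_k$. Hence $j$ is a topological embedding. Since $A$ is complete, $j$ is a topological isomorphism.

It remains to show that $X$ is Stein. Its points are separated by $j(A)$. The set $X_R=\{x\in M(A):|x|(K)\le R\}$ is closed and equicontinuous, hence compact in $M(A)$. For $k>R$ it lies in $\Omega_k$, and the bijection $\Omega_k\to Y_k$, $x\mapsto(x(a_i)/k)_i$, is continuous. So $X_R$ is compact in $X$. Every compact subset of $X$ lies in some $Y_k\subset X_{k+1}$, and then its holomorphically convex hull also lies in $X_{k+1}$. Thus $X$ is holomorphically convex.
\end{proof}

\begin{corollary}
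\label{cor:cat}
Taking global sections defines an anti-equivalence from the category of all Stein spaces to the category of commutative HCG algebras.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:Stein} with (S1).
\end{proof}

\begin{remark}
By \cite{Ben}, Corollary~\ref{cor:cat} holds whether or not the homomorphisms are required to be continuous. Note also that $\Sigma(A)$ cannot be replaced by $M(A)$ in Theorem~\ref{thm:Stein}. The nuclear algebras $\CC[[z]]$ and $C^\infty(S^1)$ have compact spectra, but are not Stein algebras.
\end{remark}

\section{Products and stabilization}
\label{sect:stab}

We refer to \cite[Sections 4--6]{Pir} for the Arens-Michael versions of free products, smash products and Ore extensions.

\begin{prop}
\label{prop:perm}
Quotients of HCG algebras by closed ideals are HCG. If $A_1$ and $A_2$ are HCG, then so are $A_1\Ptens A_2$, the free product $A_1\Pfree A_2$, every Arens-Michael smash product of $A_1$ and $A_2$, and every Arens-Michael Ore extension of $A_1$.
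\end{prop}
\begin{proof}
Quotient maps take coordinate sets to coordinate sets. Let $K_i\subset A_i$ be compact coordinate sets, and let $K=(K_1\otimes1)\cup(1\otimes K_2)$. Then $\Sigma(K,R)$ is dominated by the projective tensor product of the seminorms $\sup\Sigma(K_i,R)$. So $A_1\Ptens A_2$ is HCG by Theorem~\ref{thm:crit}.

By \cite[Propositions 4.5, 4.6]{Pir}, $A_1\Pfree A_2$ is a quotient of $\cF(K_1\sqcup K_2)$, and the images of the free generators form a compact set. Smash products and Ore extensions are quotients of $A_1\Pfree A_2$ and of $\cO(\CC)\Pfree A_1$, respectively \cite[Propositions 5.6, 6.2]{Pir}.
\end{proof}

We now compare HCG and HFG algebras. A sequence $(a_n)$ is \emph{rapidly decreasing} if $n^da_n\to0$ for every $d$. The following is a form of a classical property of nuclear spaces (cf.\ \cite{Groth}).

\begin{lemma}
\label{lemma:nucl}
Let $K$ be a bounded subset of a nuclear Fr\'echet space $E$. There are rapidly decreasing sequences $(a_n)$ in $E$ and $(\eps_n)$ in $[0,\infty)$ such that $p(K)\le\sum_n\eps_np(a_n)$ for every continuous seminorm $p$.
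\end{lemma}
\begin{proof}
Let $(p_k)$ be an increasing defining sequence of Hilbertian seminorms. Choose $c_k>0$ with $\sum_kc_kp_k(K)^2\le1$. The norm $(\sum_kc_kp_k^2)^{1/2}$ defines a Hilbert space $H\subset E$ whose unit ball contains $K$. The canonical map $u_k\colon H\to E_{p_k}$ factors through arbitrarily long products of Hilbert-Schmidt operators, so it belongs to all Schatten classes.

The intersection of these classes is a complete metrizable topological vector space. Hence, for sufficiently small $d_k>0$, the injective positive operator $\sum_kd_ku_k^*u_k$ belongs to it. Let $(e_n)$ be an orthonormal basis of its eigenvectors, with rapidly decreasing eigenvalues $\mu_n>0$. Then $d_kp_k(e_n)^2\le\mu_n$ and $p(K)\le\sum_np(e_n)$. Put $\eps_n=\mu_n^{1/4}$ and $a_n=\mu_n^{-1/4}e_n$, adding zeros if $H$ is finite-dimensional.
\end{proof}

We call $A$ \emph{properly infinite} if it contains elements $s_0,s_1,t_0,t_1$ with $t_is_j=\delta_{ij}1$. The Leavitt algebra is defined by these relations together with $s_0t_0+s_1t_1=1$. Its Arens-Michael envelope $\cL$ is HFG by \cite[Proposition 7.1]{Pir}. It is nonzero, since the relations can be realized by bounded operators on $\ell^2$. The next proof stores a sequence in a single element, a device familiar from the generation of properly infinite von Neumann algebras (cf.\ \cite{Wogen}).

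\begin{theorem}
\label{thm:propinf}
A properly infinite Fr\'echet-Arens-Michael algebra is HFG if and only if it is nuclear and HCG. In this case it is a quotient of $\cF_5$.
\end{theorem}
\begin{proof}
HFG algebras are nuclear \cite[Corollary 3.21]{Pir}. Conversely, let $A$ be nuclear with a compact coordinate set $K$, and take $(a_n)$, $(\eps_n)$ from Lemma~\ref{lemma:nucl}.

If $n\in\N$ has binary digits $d_1\dots d_m$, consider the word $w=1d_11d_2\dots1d_m0$. Its length $l$ is at most $2\log_2n+3$, and none of these words is an initial segment of another. Hence the elements $S_n=s_{w_1}\cdots s_{w_l}$ and $T_n=t_{w_l}\cdots t_{w_1}$ satisfy $T_nS_{n'}=\delta_{nn'}1$. They grow at most polynomially in each seminorm. So $g=\sum_nS_na_n$ converges, and $T_ng=a_n$.

Let $G=\{s_0,s_1,t_0,t_1,g\}$ and $R\ge1$. For $p\in\Sigma(G,R)$ we have
\[
p(K)\le\sum_n\eps_np(T_n)p(g)\le R^4\sum_n\eps_nn^{2\log_2R}<\infty,
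\]
and the bound does not depend on $p$. By Theorem~\ref{thm:crit}, applied first to $K$ and then to $G$, the set $G$ is a coordinate set.
\end{proof}

\begin{theorem}
\label{thm:stable}
A Fr\'echet-Arens-Michael algebra $A$ is nuclear and HCG if and only if $A\Ptens\cL$ is HFG.
\end{theorem}
\begin{proof}
If $A$ is nuclear and HCG, then so is $A\Ptens\cL$ (see Proposition~\ref{prop:perm}), and Theorem~\ref{thm:propinf} applies.

Conversely, let $G$ be a finite coordinate set in $A\Ptens\cL$. The subspace $A\otimes1$ is nuclear. By Grothendieck's description of projective tensor products of Fr\'echet spaces \cite{Groth}, there are compact sets $K\subset A$ and $K'\subset\cL$ such that each $g\in G$ has the form
\[
g=\sum_n\lambda_na_n\otimes b_n,\qquad \sum_n|\lambda_n|\le1,\quad a_n\in K,\quad b_n\in K'.
\]
Fix a nonzero $r\in\Sigma(\cL)$, so that $r(1)=1$. For $p\in\Sigma(K,R)$, the projective tensor seminorm $p\otimes r$ belongs to $\Sigma(A\Ptens\cL)$ and is at most $R\,r(K')$ on $G$. These seminorms are therefore equicontinuous. Since $p(a)=(p\otimes r)(a\otimes1)$, so is $\Sigma(K,R)$. By Theorem~\ref{thm:crit}, $A$ is HCG.
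\end{proof}

Stein algebras are nuclear, so Theorems~\ref{thm:Stein} and~\ref{thm:stable} together prove Theorem~\ref{thm:main}. In particular, $\cO(X)\Ptens\cL$ is a quotient of $\cF_5$ for every Stein space $X$, whatever its dimension.

\section{Examples}
\label{sect:examples}

\subsection{Taylor's free polydisk}
Let $\cF^T(\DD_1^n)$ be the completion of the free algebra on $\zeta_1,\dots,\zeta_n$ with respect to the norms $\|\cdot\|_\rho$, $0<\rho<1$ \cite{Taylor}. For $n\ge2$ it is not nuclear, and hence not HFG (see \cite[Remark 7.9]{Pir}).

\begin{prop}
\label{prop:Taylor}
The algebra $\cF^T(\DD_1^n)$ is HCG.
\end{prop}
\begin{proof}
Let $p\le C\|\cdot\|_\rho$. Choose $\sigma\in(\rho,1)$ and $m\in\N$ with $C\rho^m<\sigma^m$, and put
\[
K=\{\sigma^{-m}\zeta_\alpha:|\alpha|=m\}\cup\{C^{-1}\zeta_1,\dots,C^{-1}\zeta_n\}.
\]
Then $p(K)<1$. Cutting words into blocks of length $m$, we find a constant $C'$ such that $q\le C'\|\cdot\|_\sigma$ for all $q\in\Sigma(K,1)$. Now apply Proposition~\ref{prop:HCG}.
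\end{proof}

Thus nuclearity, which is automatic for commutative HCG algebras, cannot be omitted from Theorem~\ref{thm:stable}.

\subsection{Quantum Reinhardt domains and the quantum ball}
Let $D\subset\CC^n$ be a bounded complete Reinhardt domain. For $t\in\R_+^n=[0,\infty)^n$, put $|t|=\sum_it_i$ and
\[
h(t)=\sup\Bigl\{\sum_it_i\log|z_i|:z\in D,\ z_1\cdots z_n\ne0\Bigr\}.
\]
This function is finite, sublinear and lower semicontinuous. It is also upper semicontinuous, being convex on a polyhedral cone \cite[Theorem 10.2]{Rock}.

Let $\bq=(q_{ij})$ satisfy $q_{ii}=1$, $q_{ji}=q_{ij}^{-1}$ and $|q_{ij}|=1$. Define
\[
\cO_\bq(D)=\Bigl\{\sum_{k\in\Z_+^n}c_kx^k:\sum_k|c_k|e^{h(k)-\eps|k|}<\infty\ \ \forall\eps>0\Bigr\},
\]
where $x^k=x_1^{k_1}\cdots x_n^{k_n}$ and $x_ix_j=q_{ij}x_jx_i$. The product $x^kx^{k'}$ is a unimodular multiple of $x^{k+k'}$, so the displayed norms are submultiplicative. If all $q_{ij}=1$, then $\cO_\bq(D)=\cO(D)$ by a theorem of Aizenberg and Mityagin \cite{AM}. A family of seminorms $p$ on $\cO_\bq(D)$ is equicontinuous if and only if
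\begin{equation}
\label{equi}
\log p(x^k)\le h(k)-\eps|k|+C\qquad(k\in\Z_+^n)
\end{equation}
for some $C$ and $\eps>0$ independent of $p$.

\begin{theorem}
\label{thm:Rein}
The algebra $A=\cO_\bq(D)$ is holomorphically finitely generated.
\end{theorem}

As in the classical constructions of proper maps \cite{Bishop,Nar}, the generators will include lacunary series. We recover individual terms of these series by twisted commutators.

\begin{proof}
Call a nonempty set $I\subset\{1,\dots,n\}$ \emph{periodic} if $q_{ij}$ is a root of unity for all $i,j\in I$. Fix $\mu\in\N$ such that $q_{ij}^\mu=1$ whenever $q_{ij}$ is a root of unity. We identify $\Z_+^I$ with a subset of $\Z_+^n$.

For periodic $I$, the closed span $A_I$ of $\{x^k:k\in\mu\Z_+^I\}$ is a commutative subalgebra. By \cite{AM}, it is isomorphic to $\cO(D_I)$, where $D_I=\{(z_i^\mu)_{i\in I}:z\in D\}$. The envelope of holomorphy of the complete Reinhardt domain $D_I$ is a Stein domain in $\CC^I$. Hence $A_I$ has a finite coordinate set $G_I$ by Theorem~\ref{thm:Pir}. We will add one generator for each nonperiodic set.

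\smallskip
\emph{Step 1: test monomials.} For $l\in\N$, let $\eps_l=8^{-l}$. Choose an integer $m_l>n$ such that
\begin{equation}
\label{mesh}
|h(t)-h(t')|+(\eps_l+\log l)\,n/m_l\le\eps_l/2
\end{equation}
whenever $t,t'\in\R_+^n$, $|t|,|t'|\le1$ and $\sum_i|t_i-t_i'|\le n/m_l$. Let
\[
\Theta_l=\{\theta\in\Z_+^n:m_l-n<|\theta|\le m_l\}.
\]
Integers $N_l\to\infty$ will be chosen in Step 2. Say that $p\in\Sigma(A)$ has property $(P_l)$ if $p(x_i)\le l$ for all $i$, and
\begin{equation}
\label{test}
\log p(x^{N_l\theta})\le N_l\bigl(h(\theta)-\eps_l|\theta|\bigr)
\end{equation}
for all $\theta\in\Theta_l$. By \eqref{equi}, each $p\in\Sigma(A)$ has $(P_l)$ for all large $l$. We claim that $(P_l)$ implies
\begin{equation}
\label{global}
\log p(x^k)\le h(k)-\eps_l|k|/2+C_l\qquad(k\in\Z_+^n),
\end{equation}
where $C_l$ depends only on $l$ and $N_l$.

Indeed, given $k\ne0$, let $\theta\in\Theta_l$ be the coordinatewise integer part of $m_lk/|k|$, and let $j=\lfloor|k|/(m_lN_l)\rfloor$. Then $k=jN_l\theta+k'$, where $k'\in\Z_+^n$ and $|k'|\le n|k|/m_l+m_lN_l$. Moreover, $jN_l$ differs from $|k|/m_l$ by at most $N_l$. Therefore
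\begin{align*}
\log p(x^k)&\le jN_l\bigl(h(\theta)-\eps_l|\theta|\bigr)+|k'|\log l\\
&\le|k|\bigl(h(\theta/m_l)-\eps_l+(\eps_l+\log l)\,n/m_l\bigr)+C_l.
\end{align*}
Now \eqref{mesh}, with $t=\theta/m_l$ and $t'=k/|k|$, gives \eqref{global}.

\smallskip
\emph{Step 2: lacunary series.} Let $I$ be nonperiodic. For $k\in\Z_+^I$ and $i\in I$, put $\beta_i(k)=\prod_jq_{ij}^{k_j}$, so that $x_ix^k=\beta_i(k)x^kx_i$. Let $\beta=(\beta_i)_{i\in I}$. The closure $\Gamma_I$ of $\beta(\Z_+^I)$ is an infinite closed subsemigroup of a torus, hence an infinite compact group. Put
\[
\Lambda_I=\{(l,\theta):l\in\N,\ \theta\in\Theta_l,\ \supp\theta=I\},
\]
and choose nonempty open sets $V_\lambda\subset\Gamma_I$ ($\lambda\in\Lambda_I$) with pairwise disjoint closures.

We fix the following constants, for all nonperiodic $I$ at once, \emph{before} choosing any $N_l$. Let $M_l=\#\Theta_1+\dots+\#\Theta_{l+1}$. Let $\delta_l\in(0,1]$ be a lower bound for the distances, in the maximum metric, between distinct sets $V_{l',\theta'}\subset\Gamma_I$ with $l'\le l+1$. By compactness of $\Gamma_I$, there is $E_l\in\N$ with the following property: for all $(l,\theta)\in\Lambda_I$ and $\gamma\in\Gamma_I$, some $v\in\Z_+^I$ satisfies
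\[
M_l\le v_i\le E_l\quad(i\in I),\qquad\gamma\beta(v)^{-1}\in V_{l,\theta}.
\]
Finally, let $H_l=(2l/\delta_l)^{M_l}(l+1)\,l^{nE_l}$.

For any $N_l\ge E_l$ and $\lambda=(l,\theta)\in\Lambda_I$, we can thus choose $v_\lambda$ as above such that $k_\lambda=N_l\theta-v_\lambda\in\Z_+^I$ satisfies $\beta(k_\lambda)\in V_\lambda$. Put
\[
c_\lambda=\exp\bigl(-N_l(h(\theta)-2\eps_l|\theta|)\bigr),\qquad y_\lambda=c_\lambda x^{k_\lambda}.
\]
We now choose $N_1,N_2,\ldots$ successively, as multiples of $\mu$ so large that $N_l\ge E_l$ and
\begin{itemize}
\item[(a)] $e^{\eps_lN_l}\ge H_l$;
\item[(b)] if $p$ has $(P_j)$ for some $j<l$, then $\sum_\theta p(y_{l,\theta})\le2^{-l}$, where $\theta$ runs over the elements of $\Theta_l$ with nonperiodic support.
\end{itemize}
To see that (b) can be achieved, note that \eqref{global} gives
\[
N_l^{-1}\log p(y_\lambda)\le h(k_\lambda/N_l)-h(\theta)+2\eps_l|\theta|-\frac{\eps_j|k_\lambda|}{2N_l}+\frac{C_j}{N_l}.
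\]
As $N_l\to\infty$, we have $k_\lambda/N_l\to\theta$, and the right-hand side tends to $(2\eps_l-\eps_j/2)|\theta|<0$.

Condition (a) forces $N_l\to\infty$. Hence every $p$ has some $(P_j)$, and by (b) the series $g_I=\sum_{\lambda\in\Lambda_I}y_\lambda$ converges absolutely in $A$.

\smallskip
\emph{Step 3: descent.} Let $G$ consist of $x_1,\dots,x_n$, the elements of all the sets $G_I$, and all the elements $g_I$. Fix $R\ge1$. For periodic $I$, the restrictions of $\Sigma(G,R)$ to $A_I$ are equicontinuous. So \eqref{equi} holds uniformly for $p\in\Sigma(G,R)$ and $k\in\mu\Z_+^I$. Hence there is $l_0\ge R$, depending only on $R$, such that \eqref{test} holds whenever $p\in\Sigma(G,R)$, $l\ge l_0$, and $\supp\theta$ is periodic.

We claim that, for $p\in\Sigma(G,R)$ and $l\ge l_0$, property $(P_{l+1})$ implies $(P_l)$. Only \eqref{test} for $\lambda=(l,\theta)\in\Lambda_I$, with $I$ nonperiodic, remains to be checked. Let $S$ be the sum of the terms $y_{l',\theta'}$ of $g_I$ with $l'\le l+1$. It has at most $M_l$ terms. By $(P_{l+1})$ and (b),
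\[
p(S)\le p(g_I)+1\le l+1.
\]

We remove the terms other than $y_\lambda$ one at a time. At each stage we have a linear combination of monomials $x^{k_\kappa+u}$ with a common shift $u\in\Z_+^I$, initially $u=0$. To remove the term with index $\kappa\ne\lambda$, choose $i\in I$ with $|\beta_i(k_\lambda)-\beta_i(k_\kappa)|\ge\delta_l$, and apply the operator
\[
a\mapsto x_ia-\beta_i(k_\kappa+u)\,ax_i.
\]
It takes $x^{k+u}$ to a unimodular multiple of $(\beta_i(k)-\beta_i(k_\kappa))x^{k+u+e_i}$, where $e_i$ is the $i$th unit vector. Thus it kills the chosen term and multiplies the modulus of the coefficient with index $\lambda$ by at least $\delta_l$. It increases $p$ by a factor of at most $2l$. After at most $M_l$ stages we obtain
\[
c_\lambda\,p(x^{k_\lambda+u})\le(2l/\delta_l)^{M_l}(l+1),\qquad |u|\le M_l.
\]
Since $v_\lambda-u\in\Z_+^I$ and $|v_\lambda-u|\le nE_l$, multiplication by $x^{v_\lambda-u}$ yields
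\[
c_\lambda\,p(x^{N_l\theta})\le H_l\le e^{\eps_lN_l|\theta|}.
\]
This is \eqref{test}, and the claim follows.

Every $p\in\Sigma(G,R)$ has $(P_l)$ for all large $l$, and therefore has $(P_{l_0})$. By \eqref{global}, $\Sigma(G,R)$ is equicontinuous. Theorem~\ref{thm:crit} shows that $G$ is a coordinate set.
\end{proof}

Let $\cO_q(\BB_r^n)$ be the algebra of holomorphic functions on the quantum ball \cite{Pir_Poinc,Pir_ball}. For $|q|=1$, it is the completion of the algebra with relations $x_ix_j=qx_jx_i$ ($i<j$) with respect to the norms $\sum_k|c_k|(k!/|k|!)^{1/2}\rho^{|k|}$, $0<\rho<r$.

\begin{corollary}
The algebra $\cO_q(\BB_r^n)$ is HFG for all $q\in\CC\setminus\{0\}$, $n\in\N$ and $r\in(0,\infty]$.
\end{corollary}
\begin{proof}
Let $|q|=1$ and $r<\infty$. For the Euclidean ball $D=\BB^n_r$ we have $e^{h(k)}=(k^k/|k|^{|k|})^{1/2}r^{|k|}$. By Stirling's formula, $\cO_q(\BB_r^n)$ is one of the algebras $\cO_\bq(D)$ (cf.\ \cite[Section 4]{Pir_Poinc}), so Theorem~\ref{thm:Rein} applies. The remaining cases were known: there $\cO_q(\BB_r^n)$ is isomorphic to a quantum polydisk algebra \cite{Pir_Poinc,Pir_ball}, which is HFG by \cite[Subsection 7.4]{Pir}.
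\end{proof}

\begin{remark}
A topologically finitely generated Stein algebra has finite embedding dimension, and so is HFG. Proposition~\ref{prop:Taylor} shows that topologically finitely generated HCG algebras need not be HFG in general. We do not know whether they are HFG whenever they are nuclear. Theorems~\ref{thm:propinf} and~\ref{thm:Rein} confirm this for properly infinite algebras and for the algebras $\cO_\bq(D)$, and Theorem~\ref{thm:stable} confirms it in all cases after tensoring with $\cL$.
\end{remark}

\end{document}
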